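\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hm}{\mathsf{H}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Fill}{\operatorname{Fill}}

\title{Computing Vineyards and Zigzag Vineyards\\ with Update Time Near-Linear in the Betti Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vineyard algorithm of Cohen-Steiner, Edelsbrunner, and Morozov updates a barcode in $O(m)$ time when two of the $m$ cells of a filtration are transposed. Dey and Hou extended this bound to zigzag filtrations and handled expansions and contractions in $O(m^2)$ time. Neither bound reflects how much topology the filtration has. We show that, for complexes of bounded dimension, a transposition takes $O(\beta\log^2(2+m/\beta))$ expected time, where $\beta$ is the largest number of finite bars alive at one index. This is never more than $O(m)$, and it is $O(\log^2 m)$ when the Betti numbers are bounded. The same bound holds for zigzag switches, with $\beta$ the largest Betti number plus the number of closed-closed and open-open bars. Expansions and contractions cost at most $m$ times as much. No algorithm that stores an explicit cycle for every bar can be this fast. We store only relative homology classes, on a randomly shifted hierarchy of index intervals, and recover pieces of the cycles when they are needed.
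\end{abstract}

\section{Introduction}

When the data behind a filtration move, the order of its cells changes and so does its barcode. Cohen-Steiner, Edelsbrunner, and Morozov~\cite{CEM} broke such a change into \emph{transpositions} of two consecutive cells. They updated the barcode after each one in $O(m)$ time, where $m$ is the number of cells, and called the resulting stack of barcodes a \emph{vineyard}. Building on work of Maria and Oudot~\cite{MO}, Dey and Hou~\cite{DH24} carried this over to zigzag filtrations~\cite{CdS}. They handled four kinds of \emph{switches} in $O(m)$ time, and four kinds of \emph{expansions} and \emph{contractions} in $O(m^2)$ time. Dey, Hou, and Morozov~\cite{DHM} recently obtained the same bounds for a decomposition that also yields zigzag representatives.

Logarithmic update times are known for non-zigzag filtrations of graphs~\cite{DHP} and for time series~\cite{CEHO}. For general complexes there are methods that batch or avoid transpositions~\cite{LN,PP} and methods that maintain a Morse complex~\cite{WNM}. The published bound for one transposition is nevertheless still $O(m)$, even for a filtration with only a handful of features.

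The main finding of this paper is that the number of features, and not the size of the complex, bounds the cost of a transposition, up to logarithmic factors. For a non-zigzag filtration and a fixed degree, let $\beta\ge1$ bound the number of finite bars alive at any one index. Any bound on the Betti numbers in that degree will do. For a zigzag filtration, let $\beta$ be the largest total Betti number plus the number of bars whose ends are both closed or both open. With $\Lambda=\log_2(2+m/\beta)$, we obtain the following bounds (Theorems~\ref{thm:transp}, \ref{thm:switch}, \ref{thm:insert}, and~\ref{thm:expand}).

\begin{center}
\begin{tabular}{lll}
\toprule
 & \cite{CEM,DH24} & This paper\\
\midrule
Transposition, forward/backward switch & $O(m)$ & $O(\beta\Lambda^2)$ expected\\
Outward/inward switch & $O(1)$ & $O(1)$\\
Expansion or contraction & $O(m^2)$ & $O(m\beta\Lambda^2)$\\
Space & $O(m^2)$ & $O(m\beta\Lambda)$\\
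\bottomrule
\end{tabular}
\end{center}

The output is always correct, and $\beta$ need not be known. Since $\beta\Lambda^2=O(m)$, the earlier bounds reappear at $\beta=\Theta(m)$, where we gain nothing. At the other extreme, consider a time-varying function with boundedly many critical points on a mesh of bounded vertex degree. Exchanging two vertices then takes $O(\log^2 m)$ expected time. In between lies the first homology of a Rips filtration on $n$ points in a fixed Euclidean space. There $m=\Theta(n^3)$ but $\beta=O(n)$ by a theorem of Goff~\cite{Goff}, so a transposition takes $O(n\log^2 n)$ expected time.

The obstacle is that the algorithms of~\cite{CEM,DH24,DHM} keep a representative cycle for every bar, and this alone forces linear time. Take a graph made of three paths of length $\ell$ with common endpoints, and let one edge from each path come last in the filtration. The other cells can be ordered so that all Betti numbers are at most $3$. The first $1$-cycle to appear is unique, and it is any of three cycles depending on which edge is last. These cycles differ pairwise in $2\ell$ edges, and only two of them are stored at a time. So a round of six transpositions through all orders of the three edges rewrites $\Omega(m)$ entries.

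We get around this with three ideas. First, we cover the filtration by a binary hierarchy of index intervals, called \emph{windows}. A window stores data only for the bars with exactly one end in it, and there are at most $2\beta$ of these. Second, the data describe relative homology classes, so a transposition inside a window changes them only by a change of basis, which can be recorded in $O(\beta)$ time. Third, a transposition across the boundary of a window needs actual chains, and we show that the stored classes suffice to rebuild them in time nearly proportional to $\beta$ times the length of the window. A random shift of the hierarchy makes long boundaries rare enough to pay for this.

Several ingredients are borrowed. Separating the pairs inside an interval from those that leave it is the idea of the chunk algorithm~\cite{BKR}. The layout resembles that of hierarchical matrices~\cite{Hack}, and random shifts are a standard device~\cite{Arora}. The basis change for a transposition is that of~\cite{CEM}, and we use the conversion of~\cite{DH22} for zigzag filtrations. Our contribution is the invariant that links the windows, together with the procedures that rebuild chains from it and move a boundary.

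\section{Preliminaries}

Homology is taken over $\mathbb{Z}_2$, and the dimension of all complexes is bounded by a constant. We assume that an upper bound $m$ on the length of the filtration is known, and we count operations on a word RAM.

A \emph{zigzag filtration}
\[
\Fcal:\ \varnothing=K_0\leftrightarrow K_1\leftrightarrow\cdots\leftrightarrow K_n=\varnothing\qquad(n\le m)
\]
is a sequence of simplicial complexes in which each \emph{arrow} $i$, between $K_i$ and $K_{i+1}$, adds or deletes one simplex. Its homology decomposes into intervals, called \emph{bars}~\cite{CdS}. The left end of a bar $[b,d]$ is \emph{closed} if arrow $b-1$ is an addition, and its right end is \emph{closed} if arrow $d$ is a deletion. Other ends are \emph{open}.

\subsection{Update operations}

We use the eight operations of~\cite{DH24}. Each is allowed only if its result is again a filtration.
\begin{itemize}
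\item A \emph{forward switch} exchanges two consecutive additions. A \emph{backward switch} exchanges two consecutive deletions.
\item An \emph{outward} or \emph{inward switch} exchanges an addition and a neighboring deletion of a different simplex.
\item An \emph{inward expansion} inserts two consecutive arrows that add a simplex and then delete it. An \emph{outward expansion} inserts two that delete a simplex and then add it back.
\item An \emph{inward} or \emph{outward contraction} undoes the corresponding expansion.
\end{itemize}

\subsection{Ordered matrices and their pairs}

Fix a degree $p$ of a non-zigzag filtration. Call its $p$-cells \emph{rows} and its $(p+1)$-cells \emph{columns}. Both are \emph{items}, ordered as in the filtration. The boundary map is a square matrix $\partial$ indexed by the items, with two properties: $\partial[r,c]=1$ only if $r$ is a row, $c$ is a column, and $r<c$; and each column has $O(1)$ nonzero entries. We call any such matrix an \emph{ordered matrix}. A \emph{transposition} exchanges consecutive items $\sigma<\tau$ with $\partial[\sigma,\tau]=0$.

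A \emph{chain} is a vector supported on items of one type, rows or columns. A \emph{cochain} is a linear functional supported on items of one type. An item also stands for its own unit vector or functional.

\begin{definition}
A \emph{normal basis} is an upper triangular matrix $V$ with unit diagonal, in which each $V_x:=Vx$ is a chain of the type of $x$, with the following property. There is a set of disjoint \emph{pairs} $(r,c)$ such that $\partial V_c=V_r$ for each pair and $\partial V_c=0$ for each unpaired column $c$. The two items of a pair are \emph{partners}.
\end{definition}

The usual reduction gives a normal basis. The number of pairs with $r>i$ and $c\le j$ is the rank of the corresponding submatrix of $\partial$, so the pairs do not depend on $V$~\cite{CEM}. They are the finite bars of degree $p$. The infinite bars are given by the $p$-cells that are unpaired in both degrees $p$ and $p-1$.

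The \emph{width} of $\partial$ is the maximum over $i$ of the number of pairs with $r\le i<c$. This number equals
\[
\operatorname{rank}\partial-\operatorname{rank}\partial[\text{rows}>i]-\operatorname{rank}\partial[\text{columns}\le i].
\]
Hence inserting, deleting, or moving one item changes the width by $O(1)$. Below, $\beta$ is any bound on the current width with $1\le\beta=O(m)$.

\paragraph{Duality.}
Let $U=V^{-1}$ and $U_x=x^{\mathsf T}U$. Then $U_r\partial=U_c$ for each pair, and $U_r\partial=0$ for each unpaired row. So if we transpose $\partial$, reverse the order, and exchange the two types, then $U^{\mathsf T}$ is a normal basis with the same pairs (compare~\cite{dSMV}). Every statement and procedure below therefore has a \emph{dual}. Sparsity is used only to multiply a block of $\partial$ on $b$ consecutive items by a vector, on either side, in $O(b)$ time. Dual procedures thus have the same running times.

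\section{Conversion and representatives for windows}

\subsection{Conversion to non-zigzag filtrations}

Following~\cite{DH22}, regard each occurrence of a simplex in $\Fcal$, from an addition to the next deletion, as a separate cell. Its faces are the occurrences of the faces of the simplex that are present at the time. Form a non-zigzag filtration $\Ecal$ by listing a new vertex $\omega$, then all cells in the order of their additions, and then their cones with apex $\omega$ in the reverse order of the deletions. A cell stands for the arrow that adds it, and its cone stands for the arrow that deletes it.

\begin{theorem}[Dey and Hou~\cite{DH22}]\label{thm:conv}
The pairs of $\Ecal$ correspond bijectively to the bars of $\Fcal$, and $\omega$ is the only unpaired cell. A pair of degree $p$ whose cells stand for the arrows $i<j$ gives the bar $[i+1,j]$. This bar has degree $p$ if arrow $i$ is an addition and degree $p-1$ otherwise.
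\end{theorem}

Let $\beta(\Fcal)$ be $\max_i\dim\Hm_*(K_i)$ plus the number of closed-closed and open-open bars.

\begin{observation}\label{obs:width}
In every degree, the ordered matrix of $\Ecal$ has width at most $\beta(\Fcal)$.
\end{observation}

Indeed, consider the pairs that straddle one position of $\Ecal$. Those made of two additions, or of two deletions, give bars of $\Fcal$ that share an index. Those made of one addition and one deletion give closed-closed or open-open bars.

It therefore suffices to maintain the pairs of an ordered matrix. For a zigzag filtration we do so in each degree of $\Ecal$.

\subsection{Representatives for windows}

A \emph{window} $W$ is a set of consecutive items. Write $\partial_W$ for the diagonal block of $\partial$ on $W$. Write $v|_W$ for the vector $v$ with its entries outside $W$ set to zero. By triangularity, the $V_x|_W$ and the $U_x|_W$ for $x\in W$ are dual bases, and $\partial_W(V_x|_W)=(\partial V_x)|_W$. An item of $W$ is
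\begin{itemize}
\item \emph{crossing} if it has a partner outside $W$;
\item \emph{null} if it is a row with its partner in $W$, or an unpaired column;
\item \emph{conull} if it is a column with its partner in $W$, or an unpaired row.
\end{itemize}
At most $\min(|W|,2\beta)$ items are crossing. The $V_x|_W$ for the null rows form a basis of $\im\partial_W$. The $V_x|_W$ for the crossing and null columns form a basis of the column chains in $\ker\partial_W$.

Let $N_W$ be the span of the $V_x|_W$ for all null items $x$. Its row chains form $\im\partial_W$. Its column chains are the restrictions to $W$ of the column chains in $\ker\partial$ that use no item after $W$. So $N_W$ depends only on $\partial$, on the set $W$, and on the set of items before $W$. It depends neither on $V$ nor on the order inside these sets.

\begin{definition}\label{dfn:summary}
A \emph{summary} of $W$ assigns to each crossing item $x$ a chain $z^W_x$ and a cochain $\varphi^W_x$, both supported in $W$ and of the type of $x$. A normal basis $V$ is a \emph{witness} for the summary if, for each crossing $x$,
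\begin{enumerate}
\item[(S1)] $z^W_x+V_x|_W\in N_W$, and
\item[(S2)] $\varphi^W_x(V_u|_W)=\delta_{xu}$ for every $u\in W$ that is not conull.
\end{enumerate}
\end{definition}

Condition (S2) says that $\varphi^W_x+U_x|_W$ lies in the span of the $U_u|_W$ for conull $u$. It is thus the dual of (S1), and the definition is self-dual.

\begin{proposition}\label{prop:crit}
If {\rm(S1)} holds for all crossing items, then {\rm(S2)} is equivalent to
\begin{enumerate}
\item[\rm(S2$'$)] $\varphi^W_x$ vanishes on $N_W$, and $\varphi^W_x(z^W_u)=\delta_{xu}$ for all crossing $u$.
\end{enumerate}
In particular, if $V$ is a witness, then so is every normal basis $V'$ with $V'_x|_W+V_x|_W\in N_W$ for all crossing $x$.
\end{proposition}
\begin{proof}
For null $u$, (S2) says that $\varphi^W_x$ vanishes on $N_W$. Given this, (S1) yields $\varphi^W_x(V_u|_W)=\varphi^W_x(z^W_u)$ for crossing $u$. The last claim holds because (S2$'$) does not mention $V$.
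\end{proof}

\paragraph{The hierarchy.}
Let $M=\Theta(m)$ be a power of two that exceeds the number of items at all times. Take the complete binary tree with $4M$ leaves. Draw an \emph{offset} $s$ uniformly from $\{M,\dots,2M-1\}$, once and for all, and put the $i$-th item in leaf $s+i$. We identify each node with the window, possibly empty, of the items below it. We store $\partial$, the pairs, and a summary of every node, subject to one invariant:
\begin{quote}
\emph{The summaries of all nodes have a common witness.}
\end{quote}
From now on, a \emph{witness} means a common one. It is never stored.

A window with a single paired item $x$ has the summary $z_x=\varphi_x=x$, for which every normal basis is a witness. During an update a leaf may hold two items. We then treat it as a node with two one-item children. A node of height $j$ always holds at most $2^j+1$ items.

We state costs in terms of $S_j=\sum_{i=0}^{j}\min(2^i,\beta)$. If $J$ is the height of the root, then
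\begin{equation}\label{eqn:sums}
S_J=O(\beta\Lambda)\qquad\text{and}\qquad\sum_{j=0}^{J}S_j=O(\beta\Lambda^2).
\end{equation}
Indeed, the heights with $2^j\le\beta$ contribute geometric series, and there are $O(\Lambda)$ other heights.

The chains of a summary form a matrix with one vector per crossing item, and so do its cochains. We store each of the two as follows; the proof is in Appendix~\ref{sec:lazy}.

\begin{proposition}\label{prop:lazy}
A list of $h\le b$ vectors of length $b$ can be stored in $O((b+1)(h+1))$ space with the following operations. Adding one vector to another, or exchanging two coordinates, takes $O(h+1)$ time. Inserting or deleting a vector or a coordinate, adding a matrix of rank one, and multiplying by a vector on either side take $O((b+1)(h+1))$ time.
\end{proposition}

The total space is $O(mS_J)=O(m\beta\Lambda)$. Appendix~\ref{sec:init} builds the summaries for an initial filtration.

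\subsection{Recovering chains from the summaries}

In this subsection $W$ is a node with left child $L$ and right child $R$, and $\partial_{LR}$ is the block of $\partial$ that maps $R$ to $L$.

\begin{proposition}\label{prop:fill}
Let $W$ have height $j$ and let $x\in\im\partial_W$. A column chain $\Fill_W(x)$ in $W$ with $\partial_W\Fill_W(x)=x$ can be computed in $O(2^jS_j)$ time.
\end{proposition}
\begin{proof}
If $|W|\le1$, return $0$. Otherwise let $Q$ be the set of pairs $(r,c)$ with $r\in L$ and $c\in R$, and compute
\[
u=\Fill_R(x|_R),\qquad t=x|_L+\partial_{LR}u,\qquad u'=u+\sum_{(r,c)\in Q}\varphi^L_r(t)\,z^R_c .
\]
Return $u'+\Fill_L(x|_L+\partial_{LR}u')$.

To verify this, fix a witness $V$ and let $\equiv$ denote equality modulo $\im\partial_L$. Let $c\in R$ be a column with no partner in $R$. The part of $\partial V_c$ in $L$ is $\partial_L(V_c|_L)+\partial_{LR}(V_c|_R)$, so
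\begin{equation}\label{eqn:connect}
\partial_{LR}(V_c|_R)\equiv
\begin{cases}V_r|_L&\text{if }(r,c)\in Q,\\ 0&\text{if $c$ is in no pair of $Q$.}\end{cases}
\end{equation}
Write $x=\partial_Ww$ for a column chain $w$. Then $x|_R=\partial_R(w|_R)$, so the first recursive call is valid. The chain $u+w|_R$ lies in $\ker\partial_R$. It therefore equals $\sum_{c\in T}V_c|_R$ for a set $T$ of columns with no partner in $R$. By~\eqref{eqn:connect},
\[
t=\partial_L(w|_L)+\partial_{LR}(u+w|_R)\equiv\sum_{(r,c)\in Q,\ c\in T}V_r|_L .
\]
By (S2), $\varphi^L_r(t)=1$ for $(r,c)\in Q$ exactly when $c\in T$. By (S1), $z^R_c$ differs from $V_c|_R$ by a sum of $V_e|_R$ over unpaired columns $e$. Hence $\partial_Rz^R_c=0$, and $\partial_{LR}z^R_c\equiv V_r|_L$ by~\eqref{eqn:connect}. We obtain $\partial_Ru'=x|_R$ and $x|_L+\partial_{LR}u'\equiv0$. So the second call is valid and the result has boundary $x$.

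There is one call on each child, plus $O(2^j\min(2^j,\beta))$ further work. This sums to $O(2^jS_j)$.
\end{proof}

An arbitrary filling does not suffice for an update. We need chains that agree with the classes stored in all other windows, that is, chains taken from a witness. The summaries do not determine the witness, and the next proof uses this freedom.

\begin{proposition}\label{prop:column}
Let $y$ be an item of a node $P$ of height $j$. Let $Y$ consist of $y$ and its partner, if it has one. In $O(2^jS_j)$ time one can compute $V_x|_P$ for all $x\in Y\cap P$, for some witness $V$.
\end{proposition}
\begin{proof}
Start with any witness $V$. If $y$ is an unpaired row, replace $V_y$ by $y$. This gives a normal basis, and it is a witness by Proposition~\ref{prop:crit}.

Otherwise, visit the nodes $W\subseteq P$ that meet $Y$, children before parents. At $W$ we compute chains $v_x$ for $x\in Y\cap W$. We then show that $V$ can be changed to a witness with $V_x|_W=v_x$. Only the $V_x$ with $x\in Y$ change, and the restrictions computed at earlier nodes are preserved. By Proposition~\ref{prop:crit}, we need to check only the nodes in which an item of $Y$ is crossing.

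A one-item window is trivial. If $x\in L$, then $V_x|_W=V_x|_L$ is already known. So assume that $Y$ meets $R$. There are four cases. In the first three, the chain $v_c$ for the column $c\in Y$ agrees with $V_c$ on $R$. Hence
\[
v_c+V_c|_W=t|_W,\qquad\text{where }t=\sum_{u\in T}V_u
\]
for a set $T$ of columns in $L$. The change consists of adding $t$ to $V_c$ and, if $c$ has a partner $r$, adding $\partial t$ to $V_r$.

\begin{enumerate}
\item \emph{$Y=\{r,c\}\subseteq R$.} Let $v_c=V_c|_R$ and $v_r=\partial_Wv_c$. Both $t$ and $\partial t$ are supported before $R$. So $V$ stays a normal basis and does not change on $R$. Every node in which $r$ or $c$ is crossing lies inside $R$.

\item \emph{$Y=\{r,c\}$ with $r\in L$ and $c\in R$.} Let
\[
v_c=V_c|_R+\Fill_L\bigl(\partial_{LR}(V_c|_R)+V_r|_L\bigr).
\]
The call is valid because its argument equals $\partial_L(V_c|_L)$. Now $v_c$ and $V_c|_W$ have the same image under $\partial_W$, so $\partial t$ is supported before $L$. Thus $V$ stays a normal basis, $V_r$ does not change on $L$, and $V_c$ does not change on $R$. Every node in which $r$ is crossing lies inside $L$, and every node in which $c$ is crossing lies inside $R$.

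\item \emph{$Y\cap W=\{c\}$ for a column $c$.} Let $v=V_c|_R+\Fill_L(\partial_{LR}(V_c|_R))$. Again the argument equals $\partial_L(V_c|_L)$. Since $\partial_Wv=0$, the chain $v+V_c|_W$ is a sum of $V_u|_L$ over columns $u\in L$ with no partner in $L$. Such a column is either unpaired or crossing in both $L$ and $W$. By (S2), a crossing $u$ occurs in the sum exactly when $\varphi^W_u(v)=1$. Let
\[
v_c=v+\sum_u\varphi^W_u(v)\,z^L_u,
\]
where $u$ ranges over the crossing columns of $L$. By (S1), the set $T$ now contains only unpaired columns. So $\partial t=0$, and $t|_{W'}\in N_{W'}$ for every node $W'$ containing $c$. Also, $V_c$ does not change on $R$.

\item \emph{$Y\cap W=\{r\}$ for a row $r$, whose partner $c$ lies after $W$.} By (S1), $z^W_r+V_r|_W\in\im\partial_W$. Its restriction to $R$ therefore lies in $\im\partial_R$, and we let
\[
v_r=z^W_r+\partial_W\Fill_R\bigl(z^W_r|_R+V_r|_R\bigr).
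\]
The chain $v_r+V_r|_W$ lies in $\im\partial_W$ and is supported in $L$. So it equals $\sum V_u|_W$ over some rows $u\in L$ with partners $u'\in W$. Add $\sum V_u$ to $V_r$ and $\sum V_{u'}$ to $V_c$. This gives a normal basis. The change of $V_r$ vanishes on $R$, and it restricts to an element of $\im\partial_{W'}$ on every node $W'\supseteq W$. A node that contains $c$ but not $r$ lies after $W$, so $V_c$ does not change on it.
\end{enumerate}

At most two nodes of each height $i\le j$ are visited. Each costs $O(2^iS_i)$ by Propositions~\ref{prop:lazy} and~\ref{prop:fill}, and the sum is $O(2^jS_j)$.
\end{proof}

\begin{remark}
At the root, Proposition~\ref{prop:column} gives a representative cycle $V_r$ of any finite bar of a non-zigzag filtration, together with a chain $V_c$ that it bounds, in $O(m\beta\Lambda)$ time.
\end{remark}

\section{Transpositions and switches}

\paragraph{Key ideas for the computation.}
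Let $\sigma<\tau$ be the items to be transposed. If no window separates them, every window keeps its set of items and the summaries need only a change of basis. To reach this situation, we move $\tau$ into the leaf of $\sigma$ without changing the order. This affects only windows below the lowest common ancestor of the two leaves, and that ancestor is usually low.

\paragraph{Algorithm.}
\begin{enumerate}
\item Move $\tau$ into the leaf of $\sigma$. This also yields the entry $V[\sigma,\tau]$ for a witness $V$.
\item Exchange $\sigma$ and $\tau$ inside that leaf.
\item Move $\sigma$ into the empty leaf, using the dual of Step~1.
\end{enumerate}

\subsection{Details of moving a boundary}

We use two procedures. Each turns a summary with witness $V$ into a summary of a slightly different window with the same witness.

\paragraph{Extending a window.}
Let $y$ be the item right after a window $A$, let $A'=A\cup\{y\}$, and suppose that $V_y|_A$ is known. Extend each $z_x$ by zero, and extend each $\varphi_x$ by the value $\varphi_x(V_y|_A)$ on $y$. If $y$ has its partner in $A$, discard the chain and cochain of that partner. If $y$ is crossing in $A'$, add $z_y=V_y|_{A'}$ and $\varphi_y=y$.

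Condition (S1) holds because $N_A\subseteq N_{A'}$. For (S2), an old cochain keeps its values on $V_u|_{A'}$ for $u\in A$, and it vanishes on $V_y|_{A'}$ by construction. The new cochain $\varphi_y$ equals $U_y|_{A'}$.

\paragraph{Shrinking a window.}
Let $y$ be the first item of a window $B$, and let $B'=B\setminus\{y\}$. Note that $V_y|_B=y$.
\begin{enumerate}
\item[(a)] Suppose that $y$ is an unpaired row. Take $\eta=U'_y|_B$, where $U'$ is the inverse of any witness, and add $\varphi_x(y)\,\eta$ to each $\varphi_x$. We have $\eta(y)=1$, and $\eta$ vanishes on $N_B$ and on every $z_u$. So (S2$'$) still holds, and now $\varphi_x(y)=0$.
\item[(b)] Suppose that $y$ has a partner $d\in B$, and that $V_d|_B$ is known. Let $\psi=y^{\mathsf T}\partial_B$. Then $\psi(V_d|_B)=1$, and $\psi(V_u|_B)=0$ for every $u$ that is not conull in $B$. Add $\varphi_x(V_d|_B)\,\psi$ to each $\varphi_x$. Then add $z_d=V_d|_B$ and $\varphi_d=\psi$ to the summary.
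\item[(c)] In all cases, discard $z_y$ and $\varphi_y$ if they exist, and delete the coordinate $y$.
\end{enumerate}

Null items other than $y$ stay null and $V_y|_{B'}=0$, so (S1) holds for $B'$. Every remaining cochain vanishes on $y$, by (a) if $y$ is conull and by (S2) otherwise. Deleting the coordinate $y$ therefore does not change its values on the $V_u$. The only item of $B'$ that can stop being conull is $d$, and (b) establishes (S2) for it.

\begin{proposition}\label{prop:move}
Let two neighboring leaves have their lowest common ancestor $P$ at height $j$. The first item $y$ of the right leaf can be moved to the end of the left leaf in $O(2^jS_j)$ time, preserving the invariant. The procedure also yields $V_y|_P$ for a witness $V$ of the new summaries.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:column} to $y$ and $P$, which fixes a witness $V$. If $y$ is an unpaired row, also apply the dual proposition to obtain $U'_y|_P$. Extend every node strictly below $P$ that contains the left leaf, and shrink every such node that contains the right leaf. No other window changes, and $V$ remains a common witness. By Proposition~\ref{prop:lazy}, a node of height $i$ costs $O(2^i\min(2^i,\beta))$, and there are two such nodes for each $i<j$.
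\end{proof}

\subsection{Details of the exchange}

\begin{proposition}\label{prop:swap}
Suppose that $\sigma<\tau$ share a leaf and that $V[\sigma,\tau]$ is known for a witness $V$. The pairs and the summaries can be updated over the transposition in $O(S_J)$ time.
\end{proposition}
\begin{proof}
No node separates $\sigma$ from $\tau$, so no space $N_W$ changes. (The two one-item windows need no attention.) We exchange the two coordinates in every node that contains them.

If $V[\sigma,\tau]=0$, which is always so for items of different types, then $V$ is a normal basis for the new order and nothing else changes.

Suppose that $V[\sigma,\tau]=1$ and that both items are columns. Name them $c_1,c_2$ so that their partners satisfy $r_2<r_1$. A missing partner counts as preceding all items and as having $V_r=0$; if both are missing, choose the names arbitrarily. Put
\[
V'_\tau=V_{c_1}+V_{c_2},\qquad V'_\sigma=V_{c_2},\qquad V'_{r_1}=V_{r_1}+V_{r_2},
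\]
and leave the rest of $V$ unchanged. The chain $V'_\tau$ contains $\tau$ but not $\sigma$, and $V'_\sigma$ contains $\sigma$. So $V'$ is triangular in the new order. Since $\partial V'_\tau=V'_{r_1}$ and $\partial V'_\sigma=V'_{r_2}$, it is a normal basis in which $\tau$ takes the place of $c_1$ and $\sigma$ takes the place of $c_2$.

In every node where $c_1$ and $c_2$ are both crossing, add $z_{c_2}$ to $z_{c_1}$ and add $\varphi_{c_1}$ to $\varphi_{c_2}$. Do the same for $r_1$ and $r_2$. Then rename $c_1$ as $\tau$ and $c_2$ as $\sigma$. These steps preserve (S2$'$). It remains to check (S1) in the nodes where $c_1$ or $r_1$ is crossing but no addition was made.
\begin{itemize}
\item If $c_1$ is crossing in $W$, then $r_1$ lies before $W$. So $c_2$ is crossing as well, or else it is unpaired and $V_{c_2}|_W\in N_W$.
\item If $r_1$ is crossing in $W$, then $c_1$ and $c_2$ lie after $W$. So $r_2$ is crossing as well, or else it is missing or lies before $W$, and $V_{r_2}|_W=0$.
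\end{itemize}
Hence $V'$ is a witness. If both items are rows we use the dual procedure, noting that $U[\sigma,\tau]=V[\sigma,\tau]$ for consecutive items.

Only the nodes containing $\sigma$ or $r_1$ are touched. A node of height $i$ costs $O(\min(2^i,\beta))$ by Proposition~\ref{prop:lazy}.
\end{proof}

We assume throughout that the operations are chosen without knowledge of the offset. They may depend on the pairs reported earlier, since these do not depend on the offset. We conclude:

\begin{theorem}\label{thm:transp}
The pairs of an ordered matrix of width at most $\beta$ can be maintained in $O(m\beta\Lambda)$ space and $O(\beta\Lambda^2)$ expected time per transposition. For every offset, a sequence of transpositions and boundary moves that uses each two neighboring leaves $O(1)$ times takes $O(m\beta\Lambda^2)$ time.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:move} and~\ref{prop:swap}, a transposition costs $O(2^jS_j+S_J)$, where $j$ is the height of the lowest common ancestor of its two leaves. For positions $i$ and $i+1$, height $j$ requires that $2^{j-1}$ divide $s+i$. This has probability $O(2^{-j})$. The expected cost is thus $O(\sum_jS_j)$, which is $O(\beta\Lambda^2)$ by~\eqref{eqn:sums}.

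For the second claim, there are $4M/2^j$ nodes of height $j$. Each is the lowest common ancestor of exactly one pair of neighboring leaves, so the total is $O(M\sum_jS_j)$.
\end{proof}

\begin{corollary}
Let each vertex of a simplicial complex with $m$ simplices lie in $O(1)$ simplices. Consider piecewise-linear functions whose sublevel sets have total Betti number at most $\beta$. When two consecutive vertex values are exchanged, the barcode of the lower-star filtration can be updated in $O(\beta\Lambda^2)$ expected time.
\end{corollary}
\begin{proof}
The exchange reorders a block of $O(1)$ simplices, which takes $O(1)$ transpositions. Every intermediate complex differs from a sublevel set in $O(1)$ simplices, so the widths stay below $\beta+O(1)$.
\end{proof}

By the Morse inequalities, one may take for $\beta$ the number of critical points counted with multiplicity.

\begin{theorem}\label{thm:switch}
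The barcode of a zigzag filtration $\Fcal$ with $\beta=\beta(\Fcal)$ can be updated in $O(\beta\Lambda^2)$ expected time for a forward or backward switch, and in $O(1)$ time for an outward or inward switch.
\end{theorem}
\begin{proof}
A forward switch transposes two consecutive cells in the first half of $\Ecal$, and a backward switch transposes two consecutive cones in the second half. We apply Theorem~\ref{thm:transp} in each degree in which both are items, using Observation~\ref{obs:width}. An outward or inward switch leaves $\Ecal$ unchanged. In all four cases we update the arrow indices of the two cells, and Theorem~\ref{thm:conv} gives the bars.
\end{proof}

\section{Expansions and contractions}

\paragraph{Adjacency change.}
An outward expansion splits an occurrence of a simplex in two and divides its cofaces between the two new cells. An outward contraction merges them again. Thus the boundaries of up to $\Theta(m)$ cells of $\Ecal$ can change, which is the main difficulty addressed in~\cite{DH24,DHM}. However, all the changed entries lie in a few rows and columns.

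\begin{observation}\label{obs:adj}
An expansion or contraction removes at most four cells from $\Ecal$ and inserts at most four. The order of the other cells and the incidences among them do not change.
\end{observation}

The affected cells are the occurrences of the simplex that are created, destroyed, split, or merged, together with their cones. An ordered matrix need not come from a complex, so we are free to delete the old rows and columns and then insert the new ones.

\paragraph{Algorithm.}
We first describe how to \emph{remove the first item} $y$ of the matrix. Apply Proposition~\ref{prop:column} at the root, and also its dual if $y$ is an unpaired row. Shrink every node that contains $y$, and delete $y$ from $\partial$ and from the witness. If $y$ had a partner $d$, then $d$ is now an unpaired column. In each node that contains $d$, it changes from crossing to null, and we discard $z_d$ and $\varphi_d$. For the other crossing items, (S1) persists because $N_W$ can only grow, and (S2) is unchanged. This takes $O(m\beta\Lambda)$ time.

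To \emph{delete a row}, move it to the front by transpositions and remove it. Moving a row earlier is always allowed.

To \emph{insert a column} $y$ with boundary $x$, do the following.
\begin{enumerate}
\item Append an auxiliary row $a$ and then $y$, with the boundary $x+a$. Any witness extends to a normal basis by $V_a=x+a$ and $V_y=y$, with the new pair $(a,y)$. The existing summaries remain valid for it. Put $a$ and $y$ in the next two leaves by extending the nodes above them.
\item Delete the row $a$, as described above. The boundary of $y$ is now $x$.
\item Move $y$ to its intended position by transpositions.
\end{enumerate}

Deleting a column and inserting a row are the dual procedures. After any of the four, the occupied leaves may have shifted by $O(1)$. We return the $i$-th item to leaf $s+i$ by moving all items one leaf at a time, using Proposition~\ref{prop:move} or its dual and starting at the end next to the free leaf.

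\begin{theorem}\label{thm:insert}
The pairs and summaries of an ordered matrix of width at most $\beta$ can be updated in $O(m\beta\Lambda^2)$ time when any row or column is inserted or deleted, provided that the result is an ordered matrix.
\end{theorem}
\begin{proof}
Every intermediate matrix arises from the original one by inserting, deleting, or moving $O(1)$ items. So its width is at most $\beta+O(1)$. Each two neighboring leaves are used $O(1)$ times, and the second part of Theorem~\ref{thm:transp} applies. The remaining steps take $O(m\beta\Lambda)$ time.
\end{proof}

\begin{theorem}\label{thm:expand}
The barcode of a zigzag filtration $\Fcal$ with $\beta=\beta(\Fcal)$ can be updated in $O(m\beta\Lambda^2)$ time for an inward or outward expansion or contraction.
\end{theorem}
\begin{proof}
Construct the new filtration $\Ecal$ in $O(m\log m)$ time, which is within the bound. By Observation~\ref{obs:adj}, its ordered matrices arise from the old ones by $O(1)$ deletions and insertions. Apply Theorem~\ref{thm:insert} and read off the bars by Theorem~\ref{thm:conv}.
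\end{proof}

\begin{remark}
The closed-open and open-closed bars are the pairs inside the two halves of $\Ecal$. The matrices of the two halves have width at most $\max_i\dim\Hm_*(K_i)$. If only these bars are wanted, we can maintain the halves separately, and Theorems~\ref{thm:switch} and~\ref{thm:expand} hold with $\beta$ equal to the largest total Betti number of $\Fcal$.
\end{remark}

\section{Conclusion}

Up to logarithmic factors, one factor $m$ in the cost of updating a vineyard can be replaced by the width of the filtration. The worst case over all filtrations is not improved, and two questions remain. (i) Can the bound for a single transposition be made deterministic? An adversary who knows the offset can repeatedly use the boundary at the root. (ii) Can the closed-closed and open-open bars of a zigzag filtration be maintained at a cost that depends on its Betti numbers alone? In $\Ecal$ all of these bars straddle the middle, even when they are short in $\Fcal$.

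\begin{thebibliography}{99}\small
\bibitem{Arora} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM} 45(5), 1998.
\bibitem{BKR} U.~Bauer, M.~Kerber, and J.~Reininghaus. Clear and compress: computing persistent homology in chunks. In \emph{Topological Methods in Data Analysis and Visualization III}, 2014.
\bibitem{CdS} G.~Carlsson and V.~de~Silva. Zigzag persistence. \emph{Found. Comput. Math.} 10(4), 2010.
\bibitem{CEM} D.~Cohen-Steiner, H.~Edelsbrunner, and D.~Morozov. Vines and vineyards by updating persistence in linear time. In \emph{SoCG}, 2006.
\bibitem{CEHO} S.~Cultrera di Montesano, H.~Edelsbrunner, M.~Henzinger, and L.~Ost. Dynamically maintaining the persistent homology of time series. In \emph{SODA}, 2024.
\bibitem{dSMV} V.~de~Silva, D.~Morozov, and M.~Vejdemo-Johansson. Dualities in persistent (co)homology. \emph{Inverse Problems} 27(12), 2011.
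\bibitem{DH22} T.~K. Dey and T.~Hou. Fast computation of zigzag persistence. In \emph{ESA}, 2022. arXiv:2204.11080.
\bibitem{DH24} T.~K. Dey and T.~Hou. Computing zigzag vineyard efficiently including expansions and contractions. In \emph{SoCG}, 2024. arXiv:2307.07462.
\bibitem{DHM} T.~K. Dey, T.~Hou, and D.~Morozov. Updating zigzag representatives efficiently. arXiv:2607.16153, 2026.
\bibitem{DHP} T.~K. Dey, T.~Hou, and S.~Parsa. Revisiting graph persistence for updates and efficiency. In \emph{WADS}, 2023.
\bibitem{Goff} M.~Goff. Extremal Betti numbers of Vietoris--Rips complexes. \emph{Discrete Comput. Geom.} 46(1), 2011.
\bibitem{Hack} W.~Hackbusch. A sparse matrix arithmetic based on $\mathcal H$-matrices. Part~I. \emph{Computing} 62(2), 1999.
\bibitem{LN} Y.~Luo and B.~J. Nelson. Accelerating iterated persistent homology computations with warm starts. arXiv:2108.05022, 2021.
\bibitem{MO} C.~Maria and S.~Oudot. Zigzag persistence via reflections and transpositions. In \emph{SODA}, 2015.
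\bibitem{PP} M.~Piekenbrock and J.~A. Perea. Move schedules: fast persistence computations in coarse dynamic settings. arXiv:2104.12285, 2021.
\bibitem{WNM} K.~Woytowich, N.~Nnadi, and E.~Munch. Updating a discrete Morse vector field for a lower star filtration vineyard. arXiv:2609.31954, 2026.
\end{thebibliography}

\appendix

\section{Details of the data structure}

\subsection{Storing a summary}\label{sec:lazy}

\begin{proof}[Proof of Proposition~\ref{prop:lazy}]
Let the vectors be the columns of a $b\times h$ matrix $Z$. We store $Z=Z_0G$, where $G$ is an invertible $h\times h$ matrix, and we also store $G^{-1}$. Adding one vector to another is a column operation on $G$ and a row operation on $G^{-1}$. Exchanging two coordinates exchanges two rows of $Z_0$. Both take $O(h+1)$ time.

Products are evaluated factor by factor. To add $uv^{\mathsf T}$ to $Z$, add $u(v^{\mathsf T}G^{-1})$ to $Z_0$. To insert a row $v^{\mathsf T}$, insert $v^{\mathsf T}G^{-1}$ into $Z_0$. To delete a row, delete it from $Z_0$. To insert a column, append it to $Z_0$ and append a diagonal entry $1$ to $G$ and to $G^{-1}$.

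To delete column $x$, let $g$ be row $x$ of $G^{-1}$ and choose $k$ with $g_k=1$. For each $k'\ne k$ with $g_{k'}=1$, add row $k'$ of $G$ to row $k$, and add column $k$ to column $k'$ in both $Z_0$ and $G^{-1}$. This preserves $Z_0G$ and turns row $k$ of $G$ into $gG$, the unit vector at $x$. Now delete column $k$ of $Z_0$, row $k$ and column $x$ of $G$, and row $x$ and column $k$ of $G^{-1}$. Since $G$ is block triangular, the remaining blocks are inverse to each other. Each of these operations takes $O((b+1)(h+1))$ time.
\end{proof}

\subsection{Computing summaries for an initial filtration}\label{sec:init}

Any ordered matrix can be built item by item with Theorem~\ref{thm:insert}, in $O(m^2\beta\Lambda^2)$ time. When all Betti numbers are small there is a faster way.

\begin{proposition}
Suppose that every complex of a non-zigzag filtration with $m$ cells has total Betti number at most $B$ in the degrees up to $p$. The summaries for degree $p$ can be computed in $O(mB^2\log m)$ time. In particular, those for a zigzag filtration can be computed in $O(m\beta(\Fcal)^2\log m)$ time.
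\end{proposition}
\begin{proof}
Run the persistent cohomology algorithm~\cite{dSMV} in the degrees up to $p$. It keeps one cocycle $\alpha_r$ for each live bar, and the first cell of $\alpha_r$ is the creator $r$. When a cell $c$ arrives, the algorithm evaluates the live cocycles on $\partial c$. If all values vanish and $\dim c\le p$, then $c$ starts a new cocycle. If some value is nonzero, the youngest such cocycle $\alpha_r$ is added to the other such cocycles and is then frozen, and $(r,c)$ is a pair. The frozen $\alpha_r$ is supported in $[r,c)$, and $c$ is the first cell of $\alpha_r\partial$. The cost is $O(B)$ per cell and $O(B(c-r))$ per pair. The lengths $c-r$ sum to at most $mB$, so the total is $O(mB^2)$.

Now pass to the ordered matrix of degree $p$. Put $U_r=\alpha_r$ and $U_c=\alpha_r\partial$ for each pair, and $U_e=e$ for each unpaired column $e$. For an unpaired row $e$, let $U_e$ be a cochain with first item $e$ and $U_e\partial=0$. Such a cochain exists by duality, and we never compute it. Then $V=U^{-1}$ is a normal basis. We use the summaries $z^W_x=V_x|_W$ and $\varphi^W_x=U_x|_W$. Each $\varphi^W_x$ is obtained from one frozen cocycle in $O(|W|)$ time.

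For the chains, let $(r,c)$ be a pair and let $P$ be the lowest node containing both items. The column chain $v=V_c|_P$ is determined by $U_u(v)=\delta_{uc}$ for the columns $u\in P$. We solve for it from right to left while maintaining $\partial_Pv$. An unpaired column $u$ has $v[u]=0$. If $u$ has a partner $u'\in P$, then $U_u(v)=\alpha_{u'}(\partial_Pv)$ is evaluated in $O(u-u')$ time, and these lengths sum to at most $|P|B$. For each of the at most $B$ crossing columns we evaluate $\varphi^P_u$ in $O(|P|)$ time. So $V_c|_P$ and $V_r|_P=\partial_Pv$ take $O(|P|B)$ time.

Every node in which $r$ or $c$ is crossing lies inside $P$, and we copy the restrictions to these nodes. At most $B$ pairs have the same node $P$. The total is therefore $O(\sum_P|P|B^2)=O(mB^2\log m)$. For a zigzag filtration, the argument for Observation~\ref{obs:width} shows that $\Ecal$ satisfies the hypothesis with $B=\beta(\Fcal)+1$.
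\end{proof}

\end{document}
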